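\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\Q{{\bf Q}}
\def\U{{\bf U}}
\def\Lm{\Lambda}
\def\om{\omega}
\def\ol{\overline}
\def\tM{\widetilde{M}}
\def\tc{\tilde{c}}
\def\hb{\hfill\rule{0.14cm}{0.18cm}}
\numberwithin{equation}{section}
\title{A short proof of the existence of two closed geodesics on bumpy Finsler $n$-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it We give a short proof of the theorem of Duan--Long and Rademacher that a bumpy
Finsler metric on a rationally homological $n$-sphere, $n\ge 2$, has at least two
distinct prime closed geodesics. The iterates of a single closed geodesic are counted
against the Betti numbers of the loop space, and an elementary index inequality
produces one iterate too many. Neither symplectic normal forms nor an index jump
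theorem is used.}
\end{abstract}

\section{Introduction and the main result}

We begin with the terminology.

{\bf Definition 1.1.} {\it A Finsler metric on a manifold $M$ is a function
$F:TM\to[0,\infty)$ which is smooth off the zero section and positively homogeneous of
degree one on each fibre, and for which the fibrewise Hessian $g_y$ of $F^2/2$ is
positive definite at every $y\ne0$.}

The iterates of a closed geodesic $c:S^1=\R/\Z\to M$ are the curves $c^m(t)=c(mt)$,
$m\ge1$. A closed geodesic which is not a higher iterate of another one is {\it prime}.
As in \cite{DuL}, two prime closed geodesics are {\it distinct} unless they differ by a
translation of the parameter. The metric is {\it bumpy} if for no closed geodesic $c$,
prime or not, the linearized Poincar\'e map $P_c$ has the eigenvalue $1$. A
{\it rationally homological $n$-sphere} is a closed $n$-manifold with the rational
homology of $S^n$.

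One closed geodesic exists on every closed Finsler manifold, by the argument of
L.~Lyusternik and A.~Fet \cite{LyF} of 1951. In \cite{Rad1} of 1989, H.-B.~Rademacher
found a second one for bumpy metrics on $S^2$. Higher dimensional spheres were treated
independently by H.~Duan and Y.~Long in \cite{DuL} and by Rademacher in \cite{Rad3}.
The first proof sorts $P_c$ into five classes of symplectic normal forms and applies
precise iteration formulae to each class, for each parity of $n$. The second uses
splitting numbers to show that the indices of the iterates are monotone, and then
applies the common index jump theorem of Y.~Long and C.~Zhu \cite{LoZ}. In \cite{DLW} of
2016, H.~Duan, Y.~Long and W.~Wang extended the result to all closed simply connected
manifolds. In \cite{AGKM} of 2021, M.~Abreu, J.~Gutt, J.~Kang and L.~Macarini gave a
proof for a large class of Reeb flows, based on the index recurrence theorem of
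\cite{GiG}, which refines the index jump. Finite fundamental groups are covered in
\cite{AGKM} and \cite{Wan}.

Our purpose is to give a simpler proof of the main theorem of \cite{DuL}.

{\bf Theorem 1.2.} {\it Let $M$ be a rationally homological $n$-sphere with $n\ge2$.
Then every bumpy Finsler metric on $M$ has at least two distinct prime closed geodesics.}

Section 2 recalls three classical facts on which the earlier proofs also rest: Bott's
formula, the critical modules of a bumpy metric, and the Betti numbers of the loop
space. In Section 3 we prove the inequality $i(c)<\hat i(c)+n-1$ between the index and
the mean index directly from the index form. The theorem then follows in Section 4 from
one count, which is the same for all $n$ and all Poincar\'e maps. No normal forms,
splitting numbers, monotonicity of indices or Diophantine approximation enter.

The Betti numbers used in \cite{DuL} and \cite{Rad3} are those of a simply connected
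manifold, and \cite{Rad3} states this hypothesis explicitly. In that setting our proof
ends with Section 4. Section 5 is a supplement which removes the hypothesis, so that
Theorem 1.2 holds as worded, whatever the fundamental group.

The ingredients have the following origins. The inequality of Section 3 is known: see
(1.4) of \cite{Rad1} for its weak form, and \cite{SaZ} and Chapter 10 of \cite{Lon} for
symplectic paths. The comparison with fields vanishing at a point is classical, cf.\
\cite{BTZ}. Step 1 of Section 4 is one half of Rademacher's mean index identity
\cite{Rad1}. The closest earlier argument is Case 1 in Section 6 of \cite{DuL}, where for
one class of normal forms the irrationality of the rotation angles gives a contradiction
at the same iterate as ours. For Reeb flows, the strict inequality is combined with
perfectness by B.~G\"urel in \cite{Gur}, who also observes that a non-degenerate Reeb
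flow on the standard contact sphere has two closed orbits. What we add is the observation
that a count of all iterates below one degree lets this inequality replace the whole
iteration analysis on Finsler spheres.

We write $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$ and $\U=\{\om\in\C\mid|\om|=1\}$.
Homology and cohomology have rational coefficients.

\section{Indices, critical modules and Betti numbers}

Let $(M,F)$ be a closed connected Finsler manifold of dimension $n\ge2$, and let
$\Lm=\Lm M$ be its space of $H^1$-loops. The circle acts by
$(\theta\cdot\gamma)(t)=\gamma(t+\theta)$, and $\ol X$ denotes the quotient of an
invariant subset $X$. The energy $E(\gamma)=\frac12\int_0^1F(\dot\gamma)^2dt$ has
sublevel sets $\Lm^a=\{E\le a\}$, and $\Lm^0\cong M$. Its non-constant critical points
are the closed geodesics.

The Morse index $i(c)$ of a closed geodesic $c$ is the index of the form
$$ H(X,X)=\int_0^1\left(|\nabla X|^2-\langle RX,X\rangle\right)dt $$
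on periodic normal fields along $c$. Here the inner product is $g_{\dot c}$, the normal
bundle has rank $n-1$, $\nabla$ is the covariant derivative along $c$, and $R$ is the
curvature operator. Regard $H$ as a Hermitian form on complex normal $H^1$-fields over
$[0,1]$. For $\om\in\U$, let $V_\om$ be the space of those fields with $X(1)=\om X(0)$,
and let $I_c(\om)$ be the index of $H$ on $V_\om$. Thus $I_c(1)=i(c)$.

{\bf Theorem 2.1.} (Bott \cite{Bot}; for Finsler metrics cf.\ Chapter 4 of \cite{Rad2})
{\it The function $I_c$ is locally constant off the finite set of eigenvalues of $P_c$.
It satisfies $I_c(\bar\om)=I_c(\om)$ and}
\begin{equation}\label{bott}
 i(c^m)=\sum_{\om^m=1}I_c(\om),\qquad m\in\N .
\end{equation}

The formula comes from splitting $m$-periodic fields into eigenspaces of the shift by
one period. Read as a Riemann sum, it gives the {\it mean index}
\begin{equation}\label{mean}
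 \hat i(c)=\lim_{m\to\infty}\frac{i(c^m)}{m}
   =\frac1{2\pi}\int_0^{2\pi}I_c(e^{\sqrt{-1}\theta})\,d\theta ,
 \qquad \hat i(c^m)=m\,\hat i(c).
\end{equation}

For prime $c$, call $c^m$ {\it good} if $i(c^m)-i(c)$ is even. Pairing $\om$ with
$\bar\om$ in (\ref{bott}) shows that this difference is even for odd $m$ and has the
parity of $I_c(-1)$ for even $m$. So there is an $s\in\{1,2\}$ such that
\begin{equation}\label{good}
 \mbox{the good iterates are}\quad c,\ c^{1+s},\ c^{1+2s},\ \ldots .
\end{equation}

{\bf Proposition 2.2.} (cf.\ Chapter 2 of \cite{Kli}, Section 2 of \cite{Rad1},
Satz 6.11 of \cite{Rad2}, Section 3 of \cite{BaL})
{\it Let $F$ be bumpy and $c$ prime. Let $0<a<b$ be regular values of $E$ such that
$S^1\cdot c^m$ is the only critical orbit between them. Up to equivariant homotopy,
$\Lm^b$ arises from $\Lm^a$ by attaching the negative disc bundle
$S^1\times_{\Z_m}D^{i(c^m)}$ along its boundary. The generator of $\Z_m$ preserves the
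orientation of the disc exactly when $c^m$ is good. Hence
$$ H_q(\ol{\Lm^b},\ol{\Lm^a})=
   \begin{cases}\Q,&\mbox{if $c^m$ is good and $q=i(c^m)$},\\
                0,&\mbox{otherwise}.\end{cases} $$
For small $a>0$, the set $\Lm^0$ is an equivariant deformation retract of $\Lm^a$.}

{\bf Theorem 2.3.} (Theorem 2.4 and Remark 2.5 of \cite{Rad1}) {\it Let $M$ be a simply
connected rationally homological $n$-sphere. Put $D=2(n-1)$ for even $n$ and $D=n-1$ for
odd $n$. Then the numbers $b_q=\dim H_q(\ol\Lm,\ol{\Lm^0})$ satisfy}
$$ \sum_{q\ge0}b_qt^q=t^{n-1}\left(\frac1{1-t^2}+\frac{t^D}{1-t^D}\right). $$

Note that $D$ is even. In degrees below $n-1+kD$, the two summands contribute $kD/2$
and $k-1$ terms respectively. With $p=D/2+1$ this gives
\begin{equation}\label{count}
 \sum_{q<n-1+kD}b_q=kp-1,\qquad k\in\N .
\end{equation}

\section{A mean index inequality}

{\bf Lemma 3.1.} {\it Every closed geodesic $c$ on a Finsler manifold of dimension
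$n\ge2$ satisfies
$$ i(c)<\hat i(c)+n-1 . $$
Moreover, $i(c)>0$ implies $\hat i(c)>0$.}

{\bf Proof.} Choose a subspace $W\subset V_1$ of dimension $i(c)$ on which $H$ is
negative definite. The fields in $W$ with $X(0)=0$ form a subspace of codimension at
most $n-1$, and they lie in every $V_\om$. Hence
$$ I_c(\om)\ge i(c)-(n-1)\qquad\mbox{for all }\om\in\U . $$
Since $W$ is finite dimensional, $H$ is still negative definite on
$\{e^{\sqrt{-1}\theta t}X(t)\mid X\in W\}$ for small $|\theta|$. This space lies in
$V_\om$ for $\om=e^{\sqrt{-1}\theta}$. Hence
$$ I_c(\om)\ge i(c)\qquad\mbox{for all $\om$ in an arc around }1 . $$
As $n-1>0$ and $I_c\ge0$, both claims follow by integrating over $\U$. \hb

\section{Proof of Theorem 1.2 in the simply connected case}

A closed geodesic exists by \cite{LyF}. So we have to rule out the following situation.

{\bf (F) The metric is bumpy, and $c$ is its only prime closed geodesic.}

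{\bf Lemma 4.1.} {\it Under (F), the number of good iterates of index $q$ equals
$\dim H_q(\ol\Lm,\ol{\Lm^0})$.}

{\bf Proof.} Filter $\ol\Lm$ by sublevel sets, passing one iterate at a time. By
Proposition 2.2, the relative homology of every step lies in degrees of the parity of
$i(c)$. Hence all connecting homomorphisms vanish, and $H_*(\ol\Lm,\ol{\Lm^0})$ is the
direct sum of the contributions of the steps. \hb

{\bf Proof of Theorem 1.2 for simply connected $M$.} Assume (F). By Lemma 4.1 and
(\ref{count}), for every $k\in\N$,
\begin{equation}\label{exact}
 \mbox{exactly $kp-1$ good iterates have index less than $n-1+kD$.}
\end{equation}

{\bf Step 1.} {\it Large $k$ bounds the mean index.}

By (\ref{good}), one of the iterates in (\ref{exact}) is $c^{m_k}$ with
$m_k\ge1+s(kp-2)$. Therefore
$$ \hat i(c)=\lim_{k\to\infty}\frac{i(c^{m_k})}{m_k}
   \le\lim_{k\to\infty}\frac{n-1+kD}{1+s(kp-2)}=\frac D{sp}. $$

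{\bf Step 2.} {\it The case $k=1$ gives a contradiction.}

Each of the first $p$ good iterates $c^m$ has $m\le sp$. By Lemma 3.1 applied to $c^m$,
(\ref{mean}) and Step 1,
$$ i(c^m)<m\,\hat i(c)+n-1\le D+n-1 . $$
Thus at least $p$ good iterates have index less than $n-1+D$, whereas (\ref{exact})
allows only $p-1$. \hb

\section{Removing the hypothesis on the fundamental group}

In this section we assume (F) and $G=\pi_1(M,c(0))\ne1$, and we reduce Theorem 1.2 to
the case just proved. The use of the centralizer, and Step 1 of Lemma 5.2, follow
H.-B.~Rademacher and I.~Taimanov (Sections 2 and 5 of \cite{RaT}).

Let $g\in G$ be the class of $c$, let $C=\langle g\rangle$, and let $Z(g)$ be the
centralizer of $g$. Denote by $\Lm_g$ the component of $\Lm$ containing $c$, and by
$\tM$ the universal cover of $M$.

Each non-trivial free homotopy class contains a loop of least energy, which is an iterate
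of $c$ of index $0$. Hence every element of $G$ is conjugate to some $g^k$ with
$k\in\N_0$. It follows that $g\ne1$, and $i(c)=0$ by (\ref{bott}). An iterate $c^m$ of
index $1$ is therefore not good, so $m$ is even and its disc bundle is a M\"obius band.
Thus every negative disc bundle of positive rank has connected boundary, and components
of sublevel sets never merge. Consequently,
\begin{equation}\label{zero}
 i(c^m)>0\quad\mbox{if $c^m$ is contractible, or if $m>1$ and $c^m\in\Lm_g$.}
\end{equation}

{\bf Lemma 5.1.} {\it The group $Z(g)$ is cyclic. If $g$ has finite order, then
$Z(g)=C$.}

{\bf Proof.} Evaluation at $t=0$ maps $\pi_1(\Lm_g,c)$ onto $Z(g)$. By (\ref{zero}),
$\Lm_g$ is built from the circle $S^1\cdot c$ by attaching bundles of positive rank.
Those of rank at least $2$ add no generators to $\pi_1$. There are only finitely many
M\"obius bands, because the presence of one forces $\hat i(c)>0$ by Lemma 3.1.

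We show inductively that at each stage the image of $\pi_1$ is a group
$\langle y\rangle$ with $y^k=g$, where $k\in\N$ is smaller than the multiplicities of
the iterates still to be attached. At the start, $y=g$ and $k=1$. The band of $c^m$ adds
one generator $z$, represented by its core, with $z^2=y^j$ for some $j\in\Z$. The $m$-th
power of the core is the loop $\theta\mapsto\theta\cdot c^m$. Along any path from $c^m$
to $c$ it is homotopic to $\theta\mapsto\theta\cdot c$. Hence $z^m=g$.

If $g$ has finite order $d$, then the order of every element of $G$ divides $d$, so
$\langle z\rangle=C=\langle y\rangle$. If $g$ has infinite order, then
$y^{jm/2}=g=y^k$ gives $jm/2=k$. As $0<k<m$, we get $j=1$. The new image is then
$\langle z\rangle$, and we replace $(y,k)$ by $(z,m)$. \hb

{\bf Lemma 5.2.} {\it The element $g$ has finite order, $\hat i(c)>0$, and $G=C$.}

{\bf Proof.} {\bf Step 1.} {\it The order of $g$ is finite.}

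Otherwise $G$ is torsion free and $Z(g)\cong\Z$. Write $g^{-1}=xg^rx^{-1}$ with $x\in G$
and $r\in\N$. Then $g=x^2g^{r^2}x^{-2}$, so $g$ has an $r^{2j}$-th root for every
$j\in\N$. These roots lie in $Z(g)$, whence $r=1$. Thus $x^2\in Z(g)$, and $x^{2k}\in C$
for some $k\in\N$. Conjugation by $x$ both fixes and inverts $x^{2k}$, so $x^{4k}=1$.
Then $x=1$ and $g=g^{-1}$, a contradiction.

Let $d$ be the order of $g$ and put $\ell=i(c^d)$. By (\ref{zero}) we have $\ell>0$, so
$\hat i(c)>0$. If $d=2$, then $G$ has exponent $2$ and is abelian, so $G=C$. Assume now
$d\ge3$. Then $\ell$ is even. For odd $d$ this holds because $c^d$ is good. For even
$d$, the class of $g^2\ne1$ contains an iterate $c^k$ of index $0$. Here $k$ is even,
since $g^k$ has order $d/2$, and so all iterates are good.

{\bf Step 2.} {\it The $G$-module $V=H_{\ell+1}(\tM)$ contains the permutation module
$\Q[G/C]$.}

The space $\Lm\tM$ covers the component of contractible loops in $\Lm$, and we lift the
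decomposition of Proposition 2.2 to it. The closed geodesics of $\tM$ are the translates
of the iterates of a lift $\tc$ of $c^d$. This lift is prime, and the critical orbits of
least positive energy are indexed by $G/C$. All indices are at least $\ell$ by
(\ref{bott}), so the pair $(\Lm\tM,\tM)$ is $(\ell-1)$-connected. Since
$\pi_j(\Lm\tM,\tM)\cong\pi_{j+1}(\tM)$, the manifold $\tM$ is $\ell$-connected, and the
Hurewicz theorem gives an isomorphism of $G$-modules $V\cong H_\ell(\Lm\tM,\tM)$.

Each lowest orbit contributes a bundle $S^1\times D^\ell$, and hence a class in
$H_\ell(\Lm\tM,\tM)$. These classes are linearly independent, because their images in
$H_\ell(\ol{\Lm\tM},\tM)$ are independent by the parity argument of Lemma 4.1. As $c^d$
is good, $g$ fixes the class belonging to $\tc$. So the classes span a copy of
$\Q[G/C]$.

{\bf Step 3.} {\it The space $V/(g-1)V$ is finite dimensional.}

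Since $\hat i(c)>0$, the space $\Lm_g$ has the homotopy type of a complex with finitely
many cells in each dimension. The same holds for
$$ P=\{\sigma\in H^1([0,1],\tM)\mid\sigma(1)=g\sigma(0)\}, $$
which covers $\Lm_g$ with the finite deck group $Z(g)=C$. The fibration $P\to\tM$,
$\sigma\mapsto\sigma(0)$, has fibre homotopy equivalent to the based loop space of
$\tM$. Its homotopy sequence shows that $P$ is $(\ell-1)$-connected and contains
$$ \pi_{\ell+1}(\tM)\stackrel{g-1}{\longrightarrow}\pi_{\ell+1}(\tM)
   \longrightarrow\pi_\ell(P)\longrightarrow0 . $$
As $\ell\ge2$, the Hurewicz theorem gives $V/(g-1)V\cong H_\ell(P)$, which is finite
dimensional.

Taking coinvariants of the finite group $C$ is exact over $\Q$. So Steps 2 and 3 show
that $C\backslash G/C$ is finite, and hence $G$ is finite. A finite group is not the
union of the conjugates of a proper subgroup. Therefore $G=C$. \hb

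{\bf End of the proof of Theorem 1.2.} Let $M$ be a rationally homological $n$-sphere
satisfying (F), with $G\ne1$. By Lemma 5.2, $\tM$ is closed, and the lifted bumpy metric
has only one prime closed geodesic $\tc$, with $\hat i(\tc)>0$. It remains to see that
$\tM$ is a rationally homological sphere.

Since $I_{\tc}$ is a step function, $i(\tc^m)-m\,\hat i(\tc)$ is bounded. Hence the
number of iterates of any given index is uniformly bounded, and so are the Betti numbers
of $\Lm\tM$. By the theorem of M.~Vigu\'e-Poirrier and D.~Sullivan \cite{ViS}, a closed
simply connected manifold with this property has its rational cohomology algebra
generated by one element $u$. Suppose $u^2\ne0$. As $g^*u=\pm u$, the class $u^2$ is
$G$-invariant, so it comes from $M$ and has degree $n$. Then $\chi(\tM)=3$ and
$\chi(M)=2$, contrary to $\chi(\tM)=|G|\,\chi(M)$. Thus $u^2=0$, and $\tM$ is a simply
connected rationally homological $n$-sphere satisfying (F). This was excluded in
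Section 4. \hb

\begin{thebibliography}{AGKM}

\bibitem[AGKM]{AGKM} M. Abreu, J. Gutt, J. Kang and L. Macarini, Two closed orbits for
non-degenerate Reeb flows. {\it Math. Proc. Cambridge Philos. Soc.} 170 (2021).
arXiv:1903.06523.

\bibitem[BTZ]{BTZ} W. Ballmann, G. Thorbergsson and W. Ziller, Closed geodesics on
positively curved manifolds. {\it Ann. of Math.} 116 (1982), 213--247.

\bibitem[BaL]{BaL} V. Bangert and Y. Long, The existence of two closed geodesics on every
Finsler 2-sphere. {\it Math. Ann.} 346 (2010), 335--366.

\bibitem[Bot]{Bot} R. Bott, On the iteration of closed geodesics and the Sturm
intersection theory. {\it Comm. Pure Appl. Math.} 9 (1956), 171--206.

\bibitem[DuL]{DuL} H. Duan and Y. Long, Multiple closed geodesics on bumpy Finsler
$n$-spheres. {\it J. Differential Equations} 233 (2007), 221--240. arXiv:0705.4327.

\bibitem[DLW]{DLW} H. Duan, Y. Long and W. Wang, Two closed geodesics on compact simply
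connected bumpy Finsler manifolds. {\it J. Differential Geom.} 104 (2016), 275--289.

\bibitem[GiG]{GiG} V. Ginzburg and B. G\"urel, Lusternik--Schnirelmann theory and closed
Reeb orbits. {\it Math. Z.} 295 (2020). arXiv:1601.03092.

\bibitem[Gur]{Gur} B. G\"urel, Perfect Reeb flows and action-index relations.
{\it Geom. Dedicata} 174 (2015). arXiv:1401.2665.

\bibitem[Kli]{Kli} W. Klingenberg, {\it Lectures on Closed Geodesics}. Springer, 1978.

\bibitem[Lon]{Lon} Y. Long, {\it Index Theory for Symplectic Paths with Applications}.
Progress in Math. 207, Birkh\"auser, 2002.

\bibitem[LoZ]{LoZ} Y. Long and C. Zhu, Closed characteristics on compact convex
hypersurfaces in $\R^{2n}$. {\it Ann. of Math.} 155 (2002), 317--368.

\bibitem[LyF]{LyF} L. A. Lyusternik and A. I. Fet, Variational problems on closed
manifolds. {\it Dokl. Akad. Nauk SSSR} 81 (1951), 17--18.

\bibitem[Rad1]{Rad1} H.-B. Rademacher, On the average indices of closed geodesics.
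{\it J. Differential Geom.} 29 (1989), 65--83.

\bibitem[Rad2]{Rad2} H.-B. Rademacher, {\it Morse-Theorie und geschlossene
Geod\"atische}. Bonner Math. Schriften 229, 1992.

\bibitem[Rad3]{Rad3} H.-B. Rademacher, The second closed geodesic on Finsler spheres of
dimension $n>2$. {\it Trans. Amer. Math. Soc.} 362 (2010), 1413--1421.
arXiv:math/0608160.

\bibitem[RaT]{RaT} H.-B. Rademacher and I. A. Taimanov, The second closed geodesic, the
fundamental group, and generic Finsler metrics. arXiv:2011.01909.

\bibitem[SaZ]{SaZ} D. Salamon and E. Zehnder, Morse theory for periodic solutions of
Hamiltonian systems and the Maslov index. {\it Comm. Pure Appl. Math.} 45 (1992),
1303--1360.

\bibitem[ViS]{ViS} M. Vigu\'e-Poirrier and D. Sullivan, The homology theory of the closed
geodesic problem. {\it J. Differential Geom.} 11 (1976), 633--644.

\bibitem[Wan]{Wan} W. Wang, Two closed geodesics on compact bumpy Finsler manifolds.
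arXiv:1804.08452.

\end{thebibliography}

\end{document}
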